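\documentclass[11pt]{article}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}

\title{A Short Proof of the Sharp Antipode--Neighbor Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider a finite positive measure $\mu$ on $\R^d$ whose support has
diameter at most one.  Write $\cN_\eps(\mu)$ for the mass of the pairs
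within distance $\eps$ of each other, and $\cA_\eps(\mu)$ for the mass of
the pairs at least $1-\eps$ apart.  We give a short proof of Korsky's sharp
inequality
\[
  \cN_\eps(\mu)\gtrsim_d\eps^{(d-1)/2}\cA_\eps(\mu),
\]
which answers a question of Steinerberger.  The proof compares the Poisson
energy of $\mu$ at one real time and one complex time.  It uses no convex
geometry and no induction, and it treats all $d\ge1$ and $0<\eps<1$ at once.
\end{abstract}

\section{Introduction}

The notation $X\lesssim_dY$, or $Y\gtrsim_dX$, means that $X\le C_dY$, where
$C_d$ depends on the dimension alone.  We use $X\asymp_dY$ for a two-sided
bound of this kind.  Fourier transforms are normalized by
$\widehat\mu(\xi):=\int e^{-ix\cdot\xi}\,d\mu(x)$, and complex powers use the
principal branch.

Given $0<\eps<1$ and a finite positive Borel measure $\mu$ on $\R^d$, the
masses of its neighboring and antipodal pairs are
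\begin{align*}
  \cN_\eps(\mu)&:=(\mu\times\mu)\{(x,y):|x-y|\le\eps\},\\
  \cA_\eps(\mu)&:=(\mu\times\mu)\{(x,y):|x-y|\ge1-\eps\}.
\end{align*}
When $\mu$ is the counting measure of a finite set $P$, we write
$\cN_\eps(P)$ and $\cA_\eps(P)$.  These count ordered pairs, and each point
counts as its own neighbor.

Steinerberger \cite{Steinerberger} discovered that in a planar set of
diameter at most one, many antipodes force many neighbors, and he asked for
the optimal rate.  The answer is due to Dam\'asdi and Ploscaru \cite{DP} in
the plane and, independently, to Korsky \cite{KorskySharp} in all dimensions.
Our contribution is a new and much shorter proof of Korsky's theorem.

\begin{theorem}[Antipode--neighbor bound for measures \cite{KorskySharp}]
\label{thm:main}
Let $d\ge1$.  There exists $c_d>0$ with the following property.  If $\mu$ is
a finite positive Borel measure on $\R^d$ with $\diam(\supp\mu)\le1$, and if
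$0<\eps<1$, then
\begin{equation}
  \cN_\eps(\mu)\ge c_d\,\eps^{(d-1)/2}\cA_\eps(\mu).
  \label{eq:main}
\end{equation}
\end{theorem}

\begin{corollary}[Antipode--neighbor bound for finite sets]
\label{cor:finite}
With the same constant,
$\cN_\eps(P)\ge c_d\,\eps^{(d-1)/2}\cA_\eps(P)$ whenever $0<\eps<1$ and
$P\subset\R^d$ is a finite set of diameter at most one.
\end{corollary}

\subsection*{Sharpness}

We recall from \cite{Steinerberger,KorskySharp} why the exponent cannot be
lowered.  For $d\ge2$, take the uniform probability measure $\mu$ on a sphere
of diameter one.  The neighbors of a point fill a cap of radius comparable to
$\eps$, and its antipodes fill a cap of radius comparable to $\sqrt\eps$.
Hence
\[
  \cN_\eps(\mu)\asymp_d\eps^{d-1},
  \qquad
  \cA_\eps(\mu)\asymp_d\eps^{(d-1)/2}.
\]
For $n$ independent samples from $\mu$, the expected counts are
$n+n(n-1)\cN_\eps(\mu)$ and $n(n-1)\cA_\eps(\mu)$.  Letting $n\to\infty$
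rules out a smaller exponent for finite sets too.  For $d=1$, both counts
equal $2$ when $P=\{0,1\}$.

\subsection*{Idea of the proof}

We integrate the Poisson kernel of the upper half-space over pairs of points,
allowing its time parameter to be complex:
\[
  \cE(z):=\iint\frac{z}{(z^2+|x-y|^2)^{(d+1)/2}}\,d\mu(x)\,d\mu(y),
  \qquad \re z>0.
\]
On the Fourier side the kernel is a multiple of $e^{-z|\xi|}$.  Adding an
imaginary part to a real time therefore cannot increase $|\cE|$.

At $z=\eps$, the kernel is a bump of height $\eps^{-d}$ and width $\eps$, so
it detects neighbors.  At $z=\eps+it$ with $t$ near $1$, it instead has a
ridge of height about $\eps^{-(d+1)/2}$ along the sphere $|x-y|=t$, so it
detects antipodes.  The phase of the kernel turns as one crosses this sphere,
but it is nearly constant inside.  By the diameter hypothesis, the choice
$t=1+(d+1)\eps$ puts every pair far enough inside to prevent cancellation.
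The whole proof is thus
\begin{equation}
  \eps^{-(d+1)/2}\cA_\eps(\mu)
  \;\lesssim_d\;|\cE(\eps+it)|
  \;\le\;\cE(\eps)
  \;\lesssim_d\;\eps^{-d}\cN_\eps(\mu).
  \label{eq:chain}
\end{equation}
Each inequality is one lemma below.  Apart from standard integration theory,
we use only Fourier inversion, the identity theorem, and the Fourier
transform of $1/(1+s^2)$ on the line.

\subsection*{Related work}

In the plane, Steinerberger \cite{Steinerberger} obtained the exponent $3/4$
with a logarithmic loss.  Korsky \cite{KorskySpectral} lowered it to $1/2$,
still with a logarithmic loss, and reached $3(d-1)/4$ for $d\ge3$.
Dam\'asdi and Ploscaru \cite{DP} removed the planar logarithm.  These three
papers bound the largest eigenvalue of a graph whose vertices are small cells
near the boundary of the convex hull.

The only earlier proof of Theorem \ref{thm:main} for $d\ge3$ that we know is
the one in \cite{KorskySharp}.  It starts from a Schur test for biconvex
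kernels, derives incidence bounds for Fenchel--Young gaps by induction on the
dimension, and transfers them through charts on the sphere to an $L^2$ bound
for supporting caps.  We neither use nor reprove those estimates.  We do
borrow one elementary observation common to these works, which goes back to
\cite{Steinerberger}: the squared masses of disjoint cells of diameter at
most $\eps$ sum to at most $\cN_\eps(\mu)$.

Our tools are classical.  The Fourier formula for the Poisson kernel is in
\cite[Chapter~I]{SteinWeiss}, and its continuation to complex time is a
standard way to compute the wave kernel \cite[Chapter~3]{Taylor}.  We include
the short derivation.  Combining positivity on the Fourier side with a sign
condition on the permitted distances is the principle behind the linear
programming bounds of Delsarte \cite{Delsarte} and of Cohn and Elkies
\cite{CohnElkies}.

The use of $|\widehat\mu|^2$ to count pairs at nearly a given distance comes
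from the work of Falconer \cite{Falconer} and Mattila \cite{Mattila} on
distance sets.  Their estimates do not single out the largest distance,
whereas \eqref{eq:main} depends on doing so.  Indeed, Lebesgue measure on the
unit ball gives mass $\asymp_d\eps$ to the pairs with $1-\eps\le|x-y|\le1$,
but only $\asymp_d\eps^d$ to the neighboring pairs.  The step that exploits
the diameter is Lemma \ref{lem:antipodes}.

\section{The Poisson Energy at Complex Time}

From now on, put $\alpha:=(d+1)/2$ and fix a finite positive Borel measure
$\mu$ on $\R^d$.  If $\re z>0$ and $r\ge0$, then both factors in
\begin{equation}
  z^2+r^2=(z+ir)(z-ir)
  \label{eq:factor}
\end{equation}
lie in the open right half-plane.  Their product therefore avoids
$(-\infty,0]$, and its principal argument is the sum of theirs.  We may thus
define
\[
  K_z(x):=z\,(z^2+|x|^2)^{-\alpha},
  \qquad
  \cE(z):=\iint K_z(x-y)\,d\mu(x)\,d\mu(y),
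\]
and $K_z(x)$ is holomorphic in $\re z>0$ for each $x\in\R^d$.

\begin{lemma}[Real time dominates]\label{lem:domination}
For all $\eps>0$ and $t\in\R$,
\[
  |\cE(\eps+it)|\le\cE(\eps).
\]
\end{lemma}

\begin{proof}
We first verify the classical formula
\begin{equation}
  K_z(x)=b_d\int_{\R^d}e^{-z|\xi|}e^{ix\cdot\xi}\,d\xi
  \qquad(\re z>0),
  \label{eq:poisson}
\end{equation}
where $b_d>0$ depends only on $d$.  The function $K_1$ is continuous, radial,
and integrable.  Substituting $y=\sqrt{1+s^2}\,y'$ gives
\[
  \int_{\R^{d-1}}(1+s^2+|y|^2)^{-\alpha}\,dy=\frac{a_d}{1+s^2}
\]
with $a_d>0$ (for $d=1$ there is no integration, and $a_1=1$).  Rotating
$\xi$ onto the first coordinate axis, we find
\[
  \widehat{K_1}(\xi)
  =a_d\int_\R\frac{e^{-is|\xi|}}{1+s^2}\,ds
  =\pi a_d\,e^{-|\xi|}.
\]
Fourier inversion proves \eqref{eq:poisson} for $z=1$.  The scaling
$K_z(x)=z^{-d}K_1(x/z)$ extends it to real $z>0$.  Both sides are holomorphic
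in $\re z>0$, so the identity theorem gives the formula in general.

By \eqref{eq:poisson} and Fubini's theorem,
\[
  \cE(z)=b_d\int_{\R^d}e^{-z|\xi|}\,|\widehat\mu(\xi)|^2\,d\xi.
\]
Since $|e^{-(\eps+it)|\xi|}|=e^{-\eps|\xi|}$, the lemma follows from the
triangle inequality.
\end{proof}

\section{A Lower Bound by Antipodes}

The next lemma is the only place where the diameter matters.

\begin{lemma}[Complex time detects antipodes]\label{lem:antipodes}
Suppose that $\diam(\supp\mu)\le1$ and $0<\eps<1$.  For $t:=1+(d+1)\eps$,
\[
  |\cE(\eps+it)|\gtrsim_d\eps^{-(d+1)/2}\cA_\eps(\mu).
\]
\end{lemma}

\begin{proof}
Put $z:=\eps+it$ and let $0\le r\le1$.

\emph{Phase.}
We have $z\pm ir=\eps+i(t\pm r)$ and $t\pm r\ge(d+1)\eps$.  Hence
\[
  \arg(z\pm ir)=\frac\pi2-\theta_\pm,
  \qquad
  0<\theta_\pm=\arctan\frac{\eps}{t\pm r}\le\frac1{d+1}.
\]
By \eqref{eq:factor}, $\arg(z^2+r^2)=\pi-\theta_+-\theta_-$.  Since
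$0<\alpha(\theta_++\theta_-)\le1$ and $\cos1>1/2$,
\begin{equation}
  \re\Bigl[e^{i\pi\alpha}(z^2+r^2)^{-\alpha}\Bigr]
  =\frac{\cos\bigl(\alpha(\theta_++\theta_-)\bigr)}{|z^2+r^2|^{\alpha}}
  \ge\frac1{2\,|z^2+r^2|^{\alpha}}.
  \label{eq:phase}
\end{equation}

\emph{Size.}
If in addition $r\ge1-\eps$, then
\[
  |z-ir|\le\eps+t-r\le(d+3)\eps,
  \qquad
  |z+ir|\le\eps+t+r\le d+4,
\]
and so
\begin{equation}
  |z^2+r^2|\le(d+4)^2\eps.
  \label{eq:size}
\end{equation}

\emph{Integration.}
For $(\mu\times\mu)$-almost every pair we have $|x-y|\le1$, so
\eqref{eq:phase} applies with $r=|x-y|$.  Using also $|z|\ge1$, we obtain
\begin{align*}
  |\cE(z)|
  \ge\re\Bigl[e^{i\pi\alpha}\,\frac{\cE(z)}{z}\Bigr]
  &\ge\frac12\iint\bigl|z^2+|x-y|^2\bigr|^{-\alpha}\,d\mu(x)\,d\mu(y)\\
  &\ge\frac12\,(d+4)^{-2\alpha}\,\eps^{-\alpha}\cA_\eps(\mu).
\end{align*}
In the last step we kept only the pairs with $|x-y|\ge1-\eps$ and applied
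\eqref{eq:size}.
\end{proof}

\section{Cell Masses and Proof of the Main Theorem}

It remains to control the tail of the real Poisson kernel, for which
Cauchy--Schwarz on a grid suffices.

\begin{lemma}[Neighbors control real time]\label{lem:neighbors}
For $0<\eps<1$,
\[
  \cE(\eps)\lesssim_d\eps^{-d}\cN_\eps(\mu).
\]
\end{lemma}

\begin{proof}
Let $\delta:=\eps/\sqrt d$.  For $j\in\Z^d$, put
$Q_j:=\delta\bigl(j+[0,1)^d\bigr)$ and $m_j:=\mu(Q_j)$.  These cubes
partition $\R^d$ and have diameter $\eps$.  For every $k\in\Z^d$,
Cauchy--Schwarz therefore gives
\begin{equation}
  \sum_jm_{j+k}m_j\le\sum_jm_j^2\le\cN_\eps(\mu).
  \label{eq:cells}
\end{equation}
If $x\in Q_{j+k}$ and $y\in Q_j$, then $\delta|k|\le\eps+|x-y|$, which
implies $1+|k|^2\le3d\,(1+|x-y|^2/\eps^2)$.  Thus
\[
  K_\eps(x-y)
  =\eps^{-d}\Bigl(1+\frac{|x-y|^2}{\eps^2}\Bigr)^{-\alpha}
  \le(3d)^\alpha\eps^{-d}(1+|k|^2)^{-\alpha}.
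\]
Integrate over $Q_{j+k}\times Q_j$, sum over $j$ and $k$, and use
\eqref{eq:cells}:
\[
  \cE(\eps)
  \le(3d)^\alpha\eps^{-d}\,\cN_\eps(\mu)
  \sum_{k\in\Z^d}(1+|k|^2)^{-\alpha}.
\]
The series converges because $2\alpha=d+1>d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $t=1+(d+1)\eps$.  Lemmas \ref{lem:antipodes}, \ref{lem:domination}, and
\ref{lem:neighbors}, in that order, are the three inequalities in
\eqref{eq:chain}.  Multiplying \eqref{eq:chain} by $\eps^d$ gives
\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
This is the case of Theorem \ref{thm:main} in which $\mu$ consists of a unit
mass at each point of $P$.
\end{proof}

\end{document}
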